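\documentclass[amsmath,amssymb,aps,prd,onecolumn,nofootinbib]{revtex4-2}

\usepackage{bm}
\usepackage{braket}
\usepackage[colorlinks=true]{hyperref}

\begin{document}

\title{Coherence lengths of three flavour Majorana neutrino oscillations\\ in matter and a magnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The wave packet description of Majorana neutrino oscillations in a magnetic field is extended to three flavours with arbitrary CP phases, to matter, to three dimensional packets and to non-uniform fields. For high energy neutrinos in uniform matter all fifteen coherence lengths are expressed through the roots of one cubic equation. The growth $L_{coh}\propto E^3$, found earlier for two flavours in a pure magnetic field, is shown to follow from the Majorana condition. It holds for the three pairs of mutually conjugate states, whose interference is suppressed in every channel involving $\nu_e$ or $\bar\nu_e$. The other twelve lengths generically grow as $E^2$. Without matter the three flavour probabilities are obtained in closed form. In an oblique field the packets also separate sideways, which gives $L_{coh}\propto E$ for probabilities summed over directions. For an arbitrary profile of the field and matter we prove a sharp upper bound on the loss of coherence along a ray. For supernova conditions the coherence lengths are one to two orders of magnitude shorter than the cubic law predicts.
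\end{abstract}

\maketitle

\section{Introduction}

A Majorana neutrino has no diagonal magnetic moment, but it may have transition moments \cite{Giunti}. Solar neutrino data limit the effective moment to $6.4\times10^{-12}\mu_B$ \cite{XENON}. Moments below this limit can still convert neutrinos into antineutrinos in the magnetic field of a supernova \cite{Lim,Akhmedov,AF,Ehrhardt}. For plane waves this process has been studied with the Dirac equation \cite{DM}, in quantum field theory \cite{Dvornikov}, and for three flavours \cite{Yasuda,PS21}.

Oscillations fade when the wave packets of the propagation eigenstates separate \cite{Nussinov,Kiers}. The corresponding coherence length is known for constant and slowly varying matter \cite{Peltoniemi,Kersten,Porto}, and for Dirac neutrinos with diagonal magnetic moments \cite{PS24}. The closest earlier work is that of Popov, Studenikin and Tcvirov \cite{PST} (see also the abstract \cite{talk}). They considered two Majorana flavours, one dimensional packets, a uniform field and no CP phase. They found that in a strong field the coherence length grows as the cube of the energy, and proposed this as a signature of Majorana neutrinos in a supernova field. The effects of matter and of a realistic field profile were left open.

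In the present paper these restrictions are removed. Our main result, derived in Section~\ref{sec:matter}, is the full set of high energy coherence lengths for three flavours in matter and a magnetic field, together with the symmetry that decides which of them obey the cubic law. Sections~\ref{sec:two} and \ref{sec:three} treat a pure magnetic field, and Section~\ref{sec:nonuniform} treats non-uniform environments. To our knowledge, the coherence lengths obtained below have not been calculated before, apart from the limiting cases indicated in the text.

\section{Majorana neutrino wave packets in matter and a magnetic field}\label{sec:general}

An ultra-relativistic Majorana neutrino with momentum $\bm k$ is described by six amplitudes $\psi=(\nu_e,\nu_\mu,\nu_\tau,\bar\nu_e,\bar\nu_\mu,\bar\nu_\tau)^T$. Along a ray they obey the standard equation \cite{Lim,Akhmedov,Giunti}
\begin{equation}\label{H}
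i\frac{d\psi}{dz}=H\psi,\qquad H=H_0+\frac{W}{2k},\qquad
H_0=\begin{pmatrix}V&\mu B_\perp\\ \mu^\dagger B_\perp&-V\end{pmatrix},\qquad
W=\begin{pmatrix}\mathcal M&0\\0&\mathcal M^*\end{pmatrix}.
\end{equation}
Here $\mathcal M=U\,{\rm diag}(m_1^2,m_2^2,m_3^2)U^\dagger$ and $U$ is the mixing matrix. The matrix $\mu=-\mu^T$ of transition moments is complex, so electric moments and all CP phases are included. The angle between $\bm k$ and $\bm B$ is $\vartheta$, with $B_\perp=B\sin\vartheta$ and $B_\parallel=B\cos\vartheta$. The potential is $V={\rm diag}(V_e,V_x,V_x)$, where
\begin{equation}
V_e=\sqrt2G_F\Big(n_e-\frac{n_n}{2}\Big)+\frac{\phi'}{2},\qquad V_x=-\frac{G_Fn_n}{\sqrt2}+\frac{\phi'}{2}.
\end{equation}
The term $\phi'/2$ appears when the azimuthal angle $\phi(z)$ of a twisting field is removed by a rephasing of $\psi$ \cite{Smirnov}.

We use Eq.~(\ref{H}) for $k\gg m_i$ and $\|H_0\|m_i\ll\Delta m^2$, and we neglect collisions and neutrino self-interactions. Throughout, $\Delta m^2>0$ is the largest splitting among the states considered, and $\omega_{vac}=\Delta m^2/4k$.

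Let $S(L,\bm k)$ be the evolution matrix of Eq.~(\ref{H}), and let $\alpha,\beta$ label the six flavour states. For a packet with momentum distribution $w(\bm k)$ the transition probability is
\begin{equation}\label{average}
P(\alpha\to\beta;L)=\int d^3k\,w(\bm k)\,|S_{\beta\alpha}(L,\bm k)|^2 .
\end{equation}
In a uniform medium this follows from momentum conservation and Parseval's identity. In a non-uniform medium it is the usual straight ray approximation, which we adopt. We take $w$ to be Gaussian, with mean $\bm p$ and with standard deviations $\sigma_\parallel$ along $\bm p$ and $\sigma_\perp$ across it. The length of the packet is $\sigma_x=1/2\sigma_\parallel$, and energy dependences are quoted at fixed packet size.

The relevant value of $\sigma_\perp$ depends on the observable. The flavour content of the whole packet is given by its true transverse spread. A small distant detector selects one ray from each production point and corresponds to $\sigma_\perp=0$.

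Let $\lambda_a(z)$ and $\ket{a(z)}$ be the eigenvalues and eigenvectors of $H$. We assume that the levels do not cross, choose $\braket{a|\partial_z a}=0$, and define
\begin{equation}
\Phi_a=\int_0^L\lambda_a\,dz,\qquad \Phi_{ab}=\Phi_a-\Phi_b,\qquad C_a=\braket{\beta|a(L)}\braket{a(0)|\alpha}.
\end{equation}
In the adiabatic approximation $S_{\beta\alpha}=\sum_aC_ae^{-i\Phi_a}$. We set $C_a$ to its value at $\bm p$, expand $\Phi_{ab}$ to first order in $\bm k-\bm p$, and perform the Gaussian integral. This gives
\begin{equation}\label{prob}
P(\alpha\to\beta;L)=\sum_{a,b}C_aC_b^*\,e^{-i\Phi_{ab}}
\exp\Big[-\frac12\big(\sigma_\parallel^2\ell_{ab,\parallel}^2+\sigma_\perp^2\ell_{ab,\perp}^2\big)\Big],\qquad
\bm\ell_{ab}=\nabla_{\bm k}\Phi_{ab}\big|_{\bm k=\bm p},
\end{equation}
the three dimensional form of the expression known for matter \cite{Kersten,Porto}. By the Hellmann--Feynman theorem the longitudinal separation of the packets is
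\begin{equation}\label{ell}
\ell_{ab,\parallel}=-\frac1{2p^2}\int_0^L\big(\braket{a|W|a}-\braket{b|W|b}\big)\,dz .
\end{equation}

In a uniform medium no adiabatic approximation is needed. Degenerate levels are then allowed, with $C_a=\braket{\beta|\Pi_a|\alpha}$ and $\Pi_a$ the spectral projector. The eigenvalues depend on the direction of $\bm k$ only through $B_\perp$. Hence the damping factor is $\exp[-(L/L^{ab}_{coh})^2]$, where
\begin{equation}\label{Lcoh}
L^{ab}_{coh}=\frac{\sqrt2}{\sqrt{\sigma_\parallel^2\Delta v_\parallel^2+\sigma_\perp^2\Delta v_\perp^2}},\qquad
\Delta v_\parallel=\frac{\partial(\lambda_a-\lambda_b)}{\partial k},\qquad
\Delta v_\perp=\frac{B_\parallel}{p}\frac{\partial(\lambda_a-\lambda_b)}{\partial B_\perp}.
\end{equation}
For $\sigma_\perp=0$ and $H_0=0$ the shortest of these lengths is the usual $L_{vac}=4\sqrt2\sigma_xp^2/\Delta m^2$.

The accuracy of Eq.~(\ref{prob}) can be bounded explicitly. For the adiabatic step we use the standard integration by parts \cite{Kato50}. Put $K_{ab}=\braket{a|\partial_zb}$ and $Y_{ab}=K_{ab}/(\lambda_a-\lambda_b)$, with $Y_{aa}=0$. Let a tilde denote multiplication of the element $ab$ by $e^{i\Phi_{ab}}$, which preserves operator norms. The coefficients in $\psi=\sum_ac_ae^{-i\Phi_a}\ket a$ obey $c'=-\widetilde Kc$, so that
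\[
(c-i\widetilde Yc)'=-i\widetilde{Y'}c+i\widetilde Y\widetilde Kc .
\]
The error of the adiabatic amplitude is therefore at most
\begin{equation}\label{delta}
\delta=\|Y(0)\|+\|Y(L)\|+\int_0^L\big(\|Y'\|+\|Y\|\,\|K\|\big)\,dz .
\end{equation}
Next, take a ball around $\bm p$ (an interval if $\sigma_\perp=0$), and let $w_{out}$ be the weight of $w$ outside it. Since $\sum_a|C_a|\le1$, the exact and the approximate transition probabilities at each $\bm k$ lie in $[0,1]$. Inside the ball we apply Taylor's theorem. The error of Eq.~(\ref{prob}) is then at most
\begin{equation}\label{error}
w_{out}+2\sup\delta+\sum_{a,b}\Big[\sigma\sup|\nabla_{\bm k}(C_aC_b^*)|+\frac{\sigma^2}2|C_aC_b|_{\bm k=\bm p}\,\sup\|\nabla_{\bm k}\nabla_{\bm k}\Phi_{ab}\|\Big],
\end{equation}
where $\sigma^2=\sigma_\parallel^2+2\sigma_\perp^2$ and the suprema are taken over the ball. When $C_a$ and $\Delta v$ vary on the scale $p$, the bracket is of order $(\sigma/p)(1+L/L_{coh}^{ab})$. For a narrow packet each term is thus controlled over several of its own coherence lengths.

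\section{Two flavour oscillations in a magnetic field of arbitrary direction}\label{sec:two}

We begin with the system of Ref.~\cite{PST}, for which the Dirac equation can be solved without approximations for any field direction and any CP phase $\chi$. Let $\rho_i$, $\sigma_i$ and $\tau_i$ be the Pauli matrices acting on chirality, spin and the mass index. The Dirac Hamiltonian is
\begin{equation}\label{dirac}
H_D=\rho_3\,\bm\sigma\bm k+\rho_1(m_+-m_-\tau_3)+(\rho_1\cos\chi+\rho_2\sin\chi)\,\tau_2\,\bm\sigma\bm b,
\end{equation}
where $m_\pm=(m_2\pm m_1)/2$ and $\bm b=|\mu_{12}|\bm B$. Its square is $H_D^2=k^2+\frac12(m_1^2+m_2^2)+b^2+2G$, with
\begin{equation}
G=-\frac{\Delta m^2}4\tau_3-(\rho_2\cos\chi-\rho_1\sin\chi)\,\tau_2\,\bm\sigma(\bm k\times\bm b)+m_+\cos\chi\;\tau_2\,\bm\sigma\bm b-m_-\sin\chi\;\rho_3\tau_1\,\bm\sigma\bm b .
\end{equation}
The four terms of $G$ anticommute pairwise, because $\bm k\times\bm b$ is orthogonal to $\bm b$. Hence $G^2$ is a multiple of unity, and the positive energies are
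\begin{equation}\label{exact}
E_\pm^2=k^2+\frac{m_1^2+m_2^2}2+b^2\pm2\sqrt{\Big(\frac{\Delta m^2}4\Big)^2+|\bm k\times\bm b|^2+b^2\big(m_+^2\cos^2\chi+m_-^2\sin^2\chi\big)} .
\end{equation}
For $m_1=m_2$ and $\chi=0$ this is the known spectrum of a Dirac neutrino \cite{PS24}. For $k\gg m_i$ and $bm_i\ll\Delta m^2$ it gives
\begin{equation}
E_+-E_-\approx2\Omega,\qquad \Omega=\sqrt{\omega_{vac}^2+\omega_B^2},\qquad\omega_B=|\mu_{12}|B_\perp .
\end{equation}

The same splitting follows from Eq.~(\ref{H}). For two flavours and $V=0$ the traceless part $H'$ of $H$ satisfies $H'^2=\Omega^2$. Up to a phase, $S=\cos\Omega L-iH'\sin(\Omega L)/\Omega$, and we obtain
\begin{equation}\label{p2}
\begin{Bmatrix}P(\nu_e\to\nu_\mu)\\P(\nu_e\to\bar\nu_\mu)\end{Bmatrix}
=\frac1{2\Omega^2}\begin{Bmatrix}\omega_{vac}^2\sin^22\theta\\ \omega_B^2\end{Bmatrix}
\Big[1-\cos(2\Omega L)\,e^{-L^2/L_{coh}^2}\Big].
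\end{equation}
The velocity differences are $\Delta v_\parallel=-2\omega_{vac}^2/p\Omega$ and $\Delta v_\perp=2\omega_B^2\cot\vartheta/p\Omega$, so that
\begin{equation}\label{L2}
L_{coh}=\frac{p\,\Omega}{\sqrt2\,\sqrt{\sigma_\parallel^2\,\omega_{vac}^4+\sigma_\perp^2\,\omega_B^4\cot^2\vartheta}} .
\end{equation}
In a strong field, $\omega_B\gg\omega_{vac}$, this becomes
\begin{eqnarray}
L_{coh}&\approx&\frac{16\sqrt2\,\sigma_x\,\omega_B\,p^3}{(\Delta m^2)^2}\qquad\text{if }\sigma_\perp=0,\label{cubic}\\
L_{coh}&\approx&\frac{p}{\sqrt2\,\sigma_\perp|\mu_{12}B_\parallel|}\qquad\text{if }\sigma_\perp\omega_B^2|\cot\vartheta|\gg\sigma_\parallel\omega_{vac}^2.\label{linear}
\end{eqnarray}
Eq.~(\ref{cubic}) is the cubic law of Ref.~\cite{PST}.\footnote{The asymptotic formula printed there is smaller by a factor of 8, although the leading term of the unexpanded velocity difference given there agrees with ours. Eq.~(\ref{p2}) also differs from Ref.~\cite{PST} in the sign of the cosine, which is fixed by $P=0$ at $L=0$, and in the oscillation length, which is $\pi/\Omega$.}

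Eq.~(\ref{linear}) has no one dimensional counterpart. The two eigenstates drift apart sideways, like the two rays in a birefringent crystal. (The relation between momentum and velocity of a Dirac neutrino in such an anisotropic background was analysed in Ref.~\cite{Arbuzova}.) For an isotropic packet this drift dominates unless the field is transverse to within an angle $\omega_{vac}^2/\omega_B^2$.

Even an exactly transverse field does not restore the cubic law for the whole packet. At $\vartheta=\pi/2$ the phase $2\Omega L$ contains the term $-\omega_B^2Lk_B^2/p^2\Omega$, where $k_B$ is the component of $\bm k$ along $\bm B$. Its Gaussian average multiplies the interference term by a factor of modulus
\begin{equation}
\big[1+(L/L_\perp)^2\big]^{-1/4},\qquad L_\perp=\frac{p^2\Omega}{2\sigma_\perp^2\omega_B^2},
\end{equation}
and $L_\perp$ grows only as $p^2$.

From now on we set $\sigma_\perp=0$ unless stated otherwise. This is the setting of Ref.~\cite{PST}, and the most favourable one for the cubic law.

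\section{Three flavour oscillations in a magnetic field}\label{sec:three}

Let $V=0$, and pass to the mass basis. A rephasing of the columns of $U$ by angles $\chi_i$ shifts the phase of $\mu_{ij}$ by $-(\chi_i+\chi_j)$. These three sums are independent, so without loss of generality
\begin{equation}
\mu_{ij}B_\perp=i\epsilon_{ijl}\,\omega_l,\qquad\omega_l\ge0 ,
\end{equation}
and all CP phases reside in $U$. The combinations $\nu\pm\bar\nu$ then evolve independently, with the Hamiltonians $h$ and $h^T$, where $h_{ij}=\delta_{ij}m_i^2/2k+i\epsilon_{ijl}\omega_l$. Such a reduction was used for plane waves and real moments in Ref.~\cite{Yasuda}.

Put $y_i=\lambda-m_i^2/2k$. The determinant and the adjugate of $\lambda-h$ give
\begin{eqnarray}
F(\lambda)&=&y_1y_2y_3-\sum_i\omega_i^2y_i=0,\label{F}\\
(\Pi_a)_{ij}&=&\frac1{F'(\lambda_a)}\Big[\delta_{ij}\prod_{l\ne i}y_l-\omega_i\omega_j+i\sum_l\epsilon_{ijl}\,\omega_ly_l\Big]_{\lambda=\lambda_a},\label{Pi}
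\end{eqnarray}
where $\Pi_a$ is the projector of $h$ for a simple root $\lambda_a$. If at least two moments are non-zero, the adjugate never vanishes and all roots are simple. The projectors of $h^T$ are $\Pi_a^*$. The probabilities are therefore given by Eq.~(\ref{prob}), with three levels and
\begin{equation}\label{C3}
C_a(\nu_\alpha\to\nu_\beta)=\big(U\,{\rm Re}\,\Pi_a\,U^\dagger\big)_{\beta\alpha},\qquad
C_a(\nu_\alpha\to\bar\nu_\beta)=i\big(U^*\,{\rm Im}\,\Pi_a\,U^\dagger\big)_{\beta\alpha}.
\end{equation}
The second matrix is antisymmetric, so $P(\nu_\alpha\to\bar\nu_\alpha)=0$. The derivatives that enter Eq.~(\ref{Lcoh}) are
\begin{equation}\label{v3}
\frac{\partial\lambda_a}{\partial k}=-\frac1{2k^2}\sum_im_i^2(\Pi_a)_{ii},\qquad
B_\perp\frac{\partial\lambda_a}{\partial B_\perp}=\frac{2y_1y_2y_3}{F'}\bigg|_{\lambda=\lambda_a}.
\end{equation}
Eqs.~(\ref{F})--(\ref{v3}) hold for any ratio of the vacuum and magnetic frequencies. They show that the oscillation and coherence lengths do not depend on the mixing angles or on any CP phase.

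To take the strong field limit, we define
\begin{equation}
\omega_B^2=\sum_i\omega_i^2,\qquad \bar m^2=\sum_i\frac{\omega_i^2}{\omega_B^2}m_i^2,\qquad s_i=m_i^2-\bar m^2,\qquad
T=\sum_is_i,\qquad Q=T^2-4\sum_{i<j}s_is_j .
\end{equation}
In the variable $x=\lambda-\bar m^2/2k$, Eq.~(\ref{F}) reads $\prod_i(x-s_i/2k)=\omega_B^2x$. Up to terms of order $\omega_{vac}^3/\omega_B^2$ its roots are
\begin{equation}
x_0=0,\qquad x_\pm=\pm\omega_B+\frac T{4k}\pm\frac Q{32k^2\omega_B}.
\end{equation}
Hence there are three coherence lengths,
\begin{equation}\label{L3}
L_{coh}^{+-}\approx\frac{16\sqrt2\,\sigma_x\,\omega_B\,p^3}{Q},\qquad
L_{coh}^{+0}\approx L_{coh}^{-0}\approx\frac{8\sqrt2\,\sigma_x\,p^2}{|T|}.
\end{equation}
If the masses are labelled in increasing order, then $s_1\le0\le s_3$. It follows that $Q=(s_1+s_3-s_2)^2-4s_1s_3$ is positive for distinct masses. The coefficient $T$ vanishes only for special ratios of the moments, for example when their moduli are all equal.

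Thus two of the three lengths generically grow as $p^2$ and do not depend on the field strength. The corresponding terms are not small. In the strong field limit $(\Pi_0)_{ij}=\omega_i\omega_j/\omega_B^2$ and ${\rm Re}\,\Pi_\pm=(1-\Pi_0)/2$. Each of the two terms then enters $P(\nu_e\to\nu_e)$ with the weight $\xi(1-\xi)$, where $\xi=|\sum_iU_{ei}\omega_i|^2/\omega_B^2$.

\section{Three flavour oscillations in matter and a magnetic field}\label{sec:matter}

In matter the six levels are in general distinct, and there are fifteen interference terms. Their energy dependence is governed by a symmetry.

Consider the antiunitary conjugation $\mathcal C(\nu,\bar\nu)=(\bar\nu^*,\nu^*)$. From $\mu^T=-\mu$ and Eq.~(\ref{H}) we find
\begin{equation}\label{conj}
\mathcal CH_0\,\mathcal C^{-1}=-H_0,\qquad\mathcal CW\mathcal C^{-1}=W .
\end{equation}
The first relation is the particle--hole symmetry familiar from superconductors \cite{AZ}. It shows that the eigenstates of $H_0$ come in conjugate pairs $\ket a$ and $\ket{-a}=\mathcal C\ket a$, with eigenvalues $\pm\eta_a$.

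Let these eigenvalues be distinct, with smallest spacing $g$, and put $\varepsilon=1/2k$. After a constant is subtracted from $W$, the perturbation $\varepsilon W$ has norm $\omega_{vac}$. The eigenvalues of $H(\varepsilon)=H_0+\varepsilon W$ are therefore given by convergent series in $\varepsilon$ when $\omega_{vac}<g/2$ \cite{Kato}. Eq.~(\ref{conj}) implies $\mathcal CH(\varepsilon)\mathcal C^{-1}=-H(-\varepsilon)$, so that $\lambda_{-a}(\varepsilon)=-\lambda_a(-\varepsilon)$. Consequently
\begin{equation}\label{series}
\lambda_{\pm a}=\pm\eta_a+\frac{M_a^2}{2k}\pm\frac{\kappa_a}{4k^2}+O(k^{-3}),\qquad
M_a^2=\braket{a|W|a},\qquad
\kappa_a=\sum_{c\ne a}\frac{|\braket{c|W|a}|^2}{\eta_a-\eta_c},
\end{equation}
where $c$ runs over the other five states and $\eta_{-c}=-\eta_c$. Two conjugate states have the same effective mass $M_a$, and their splitting is an even function of $1/k$. For $\omega_{vac}\ll g$, Eq.~(\ref{Lcoh}) gives
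\begin{eqnarray}
L_{coh}^{a,-a}&\approx&\frac{2\sqrt2\,\sigma_x\,p^3}{|\kappa_a|}\qquad\qquad\text{for the three conjugate pairs},\label{main3}\\
L_{coh}^{\pm a,\pm b}&\approx&\frac{4\sqrt2\,\sigma_x\,p^2}{|M_a^2-M_b^2|}\qquad\text{for the other twelve pairs}.\label{main2}
\end{eqnarray}
In Eq.~(\ref{main2}), $a\ne b$ and the two signs are independent. If a denominator vanishes, the corresponding length grows faster than shown.

The cancellation behind Eq.~(\ref{main3}) does not depend on the approximations made in Eq.~(\ref{H}). In the Majorana representation the wave equation for any number of Majorana fields in a constant background is real. Its Hamiltonian is thus $\bm\alpha\bm k+N$, with real $\bm\alpha$ and imaginary Hermitian $N$. The positive energies are $k\,e(1/k)$, where $e(t)$ is an analytic eigenvalue of $\bm\alpha\bm k/k+tN$ with $e(0)=1$. Complex conjugation shows that $e(-t)$ is also such an eigenvalue. The splitting $k[e(1/k)-e(-1/k)]$ is even in $1/k$, so its derivative is $O(k^{-3})$. The cubic law is therefore a consequence of the Majorana condition.

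It remains to calculate $\eta_a$ and $\ket a$. Since $V_\mu=V_\tau$, we are free to make a unitary rotation $R$ of $\nu_\mu,\nu_\tau$ into new states $\nu_{\mu'},\nu_{\tau'}$, as is customary for supernova neutrinos \cite{AF}. Under this rotation $(\mu_{e\mu},\mu_{e\tau})$ transforms as a doublet and $\mu_{\mu\tau}$ is multiplied by $\det R$. We can therefore arrange that
\begin{equation}
\mu_{e\tau'}=0,\qquad
\mu_{e\mu'}B_\perp=\omega_e\equiv B_\perp\sqrt{|\mu_{e\mu}|^2+|\mu_{e\tau}|^2},\qquad
\mu_{\tau'\mu'}B_\perp=\omega_x\equiv B_\perp|\mu_{\mu\tau}| .
\end{equation}
The subspace $(\nu_e,\bar\nu_{\mu'},\nu_{\tau'})$ is then invariant under $H_0$, which acts on it as
\begin{equation}\label{J}
J=\begin{pmatrix}V_e&\omega_e&0\\ \omega_e&-V_x&\omega_x\\0&\omega_x&V_x\end{pmatrix}.
\end{equation}
The conjugate subspace $(\bar\nu_e,\nu_{\mu'},\bar\nu_{\tau'})$ contains the states $\ket{-a}$. The three numbers $\eta_a$ are the roots of
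\begin{equation}\label{eta}
(\eta-V_e)(\eta^2-V_x^2-\omega_x^2)=\omega_e^2(\eta-V_x).
\end{equation}

Let $\omega_e\omega_x\neq0$. Then $J$ is an irreducible tridiagonal matrix, so the roots are simple. Vieta's formulas give
\begin{equation}
\eta_1\eta_2\eta_3=-V_e(V_x^2+\omega_x^2)-V_x\omega_e^2,\qquad
\prod_{a<b}(\eta_a+\eta_b)=-\sqrt2G_Fn_e\,\omega_e^2 .
\end{equation}
Hence in the presence of electrons the six levels are distinct everywhere except on the surface $V_e(V_x^2+\omega_x^2)+V_x\omega_e^2=0$. In dense matter without twist, this surface reduces to the electron fraction $Y_e=1/3$. A resonance near that value was found numerically in Ref.~\cite{PS21}.

The normalized real eigenvector of $J$ and its effective mass are
\begin{eqnarray}
(u_1,u_2,u_3)&\propto&\Big(\frac{\omega_e}{\eta_a-V_e},\;1,\;\frac{\omega_x}{\eta_a-V_x}\Big),\label{vec}\\
M_a^2&=&u_1^2\mathcal M_{ee}+u_2^2\mathcal M_{\mu'\mu'}+u_3^2\mathcal M_{\tau'\tau'}+2u_1u_3\,{\rm Re}\,\mathcal M_{e\tau'}.\label{Ma}
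\end{eqnarray}
Eqs.~(\ref{series})--(\ref{main2}) and (\ref{eta})--(\ref{Ma}) determine all fifteen coherence lengths for arbitrary moments and CP phases, and for any ratio of the matter and magnetic terms. When matter dominates, the $M_a^2$ tend to the three diagonal elements of $\mathcal M$ in the new basis, so they are generically different. For $\sigma_\perp\ne0$ one inserts into Eq.~(\ref{Lcoh}) the derivative
\begin{equation}
B_\perp\frac{\partial\eta_{\pm a}}{\partial B_\perp}=\pm2u_2(\omega_eu_1+\omega_xu_3).
\end{equation}
It has opposite signs for conjugate states, so the symmetry gives no protection against sideways separation.

Eq.~(\ref{J}) also shows where the cubic law can be seen. The state $\nu_e$ is orthogonal to all the $\ket{-a}$, and $\bar\nu_e$ is orthogonal to all the $\ket a$. The mass term changes the eigenvectors by $O(\omega_{vac}/g)$. Therefore
\begin{equation}\label{weight}
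C_aC_{-a}^*=O(\omega_{vac}/g)\qquad\text{if the initial or the final state is $\nu_e$ or $\bar\nu_e$}.
\end{equation}
In these channels every interference term that survives at high energy is governed by Eq.~(\ref{main2}). The cubic law can appear at leading order only in transitions among the muon and tau flavours.

For two flavours, $\omega_x=0$, the result takes a simple form. Put $V_0=(V_e+V_x)/2$. The upper $2\times2$ block of $J$ has $u_1^2-u_2^2=\pm V_0/\sqrt{V_0^2+\omega_B^2}$, and $\mathcal M_{\mu\mu}-\mathcal M_{ee}=\Delta m^2\cos2\theta$. For $\omega_{vac}\ll g$ the coherence length of $\nu_e\to\bar\nu_\mu$ oscillations is thus
\begin{equation}\label{L2matter}
L_{coh}\approx\frac{L_{vac}}{|\cos2\theta|}\sqrt{1+\frac{\omega_B^2}{V_0^2}} .
\end{equation}
For $\omega_B\ll|V_0|$ it coincides with the matter dominated limit for flavour oscillations \cite{Porto}. For $\omega_B\gg|V_0|$ it is shorter than the length (\ref{cubic}) by the factor $\omega_{vac}/|V_0\cos2\theta|$. Matter therefore removes the cubic law once its potential is large compared with the vacuum frequency, even while it is still negligible compared with the magnetic one.

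\section{Oscillations in non-uniform matter and magnetic fields}\label{sec:nonuniform}

We first derive a bound that needs neither adiabaticity nor a narrow packet. Let $H_0(z)$ be arbitrary, for instance turbulent. Let $w(k)$ be any distribution on $k>0$ for which $1/k$ has finite variance. Along a given ray the flavour density matrix is $\varrho=\int dk\,w(k)\,\psi_k\psi_k^\dagger$, and $1-{\rm tr}\varrho^2$ measures the loss of coherence of the initially pure flavour state.

Subtracting a constant from $W$ does not change $\varrho$, so we may take $\|W\|=\Delta m^2/2$. As in quantum parameter estimation \cite{Boixo}, we use
\begin{equation}
\partial_\varepsilon S(L)=-iS(L)\int_0^LS^\dagger(z)WS(z)\,dz,\qquad\text{which gives}\qquad\|\partial_\varepsilon\psi\|\le\frac{\Delta m^2L}2 .
\end{equation}
For unit vectors $1-|\psi_k^\dagger\psi_{k'}|^2\le\|\psi_k-\psi_{k'}\|^2$, and the right-hand side is at most $(\Delta m^2L/2)^2(\varepsilon-\varepsilon')^2$. Averaging over $k$ and $k'$ yields
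\begin{equation}\label{bound}
1-{\rm tr}\varrho^2\le\frac{(\Delta m^2L)^2}8\,{\rm Var}\Big(\frac1k\Big).
\end{equation}
For a narrow packet the right-hand side is $(L/L_{vac})^2$. The constant is optimal, since it is attained at small $L$ in vacuum by an equal superposition of the lightest and heaviest states. Thus no profile of matter and magnetic field can destroy coherence along a ray on a scale shorter than $L_{vac}$. The much shorter length (\ref{linear}) is possible only because directions are summed over.

Next we consider the power law profiles commonly used for supernovae \cite{Ehrhardt}. Take a radial ray starting at $r_0$, with no twist and constant $Y_e$. Let the density and $B_\perp$ both fall as $r^{-n}$, where $n=3$ corresponds to a dipole field. Then $H_0(r)=(r_0/r)^nH_0(r_0)$, and its eigenvectors do not depend on $r$.

In the region $\omega_{vac}\ll g(r)$ the eigenvectors of $H$ differ from those of $H_0$ by $O(\omega_{vac}/g)$. Eq.~(\ref{delta}) then gives $\delta=O(\omega_{vac}/g^2r)$, which we assume to be small. The effective masses $M_a^2$ are constant, while $\kappa_a\propto r^n$. By Eq.~(\ref{ell}), the twelve lengths (\ref{main2}) are the same as in a uniform medium. For a conjugate pair the separation grows as $r^{n+1}-r_0^{n+1}$, and the interference falls by a factor $e$ at
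\begin{equation}
L=r_0\bigg[\Big(1+(n+1)\frac{L^{a,-a}_{coh}(r_0)}{r_0}\Big)^{\frac1{n+1}}-1\bigg].
\end{equation}
These statements hold when the relevant distance lies inside the region considered. For $n=3$ and $L\gg r_0$, the growth $E^3$ is reduced to $E^{3/4}$ even for the conjugate pairs.

For two flavours without matter one can follow the packets out of the strong field region as well. Let $r_*=r_0[\omega_B(r_0)/\omega_{vac}]^{1/n}$ be the radius at which the two frequencies are equal. The blocks $h$ and $h^T$ evolve independently, and adiabatically if $\omega_{vac}r_*\gg1$. With $|\Delta v_\parallel|=2\omega_{vac}^2/p\Omega$, the coherence length is determined by
\begin{equation}
\int_{r_0}^{r_0+L_{coh}}\frac{dr}{\sqrt{1+(r_*/r)^{2n}}}=L_{vac}.
\end{equation}
The integrand is less than unity. For $n>1$ its deficit, integrated over all $r>0$, equals $c_nr_*$, where
\begin{equation}
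c_n=\int_0^\infty\Big[1-\frac{1}{\sqrt{1+u^{-2n}}}\Big]du
=\frac12\int_0^\infty\frac{t^{-1/2n}\,dt}{(1+t)^{3/2}}
=\frac{\Gamma\big(1-\frac1{2n}\big)\Gamma\big(\frac12+\frac1{2n}\big)}{\sqrt\pi}.
\end{equation}
Here we integrated by parts and put $t=u^{-2n}$. It follows that
\begin{equation}\label{dipole}
L_{vac}\le L_{coh}\le L_{vac}+c_nr_*,\qquad c_3\approx0.86 .
\end{equation}
A field of finite extent can only postpone decoherence by a distance of order $r_*$, which grows as $E^{1/n}$.

Finally, we evaluate these formulas for the supernova parameters of Ref.~\cite{PST}: a transition moment of $10^{-12}\mu_B$, $B_\perp=10^{12}$~G and $p=10$~MeV. For $\Delta m^2=2.5\times10^{-3}$~eV$^2$ we have $\omega_B\approx5.8\times10^{-9}$~eV and $\omega_B/\omega_{vac}\approx93$. We take $\sigma_x=10^{-11}$~cm, which gives $\sigma_\parallel\approx0.1p$. The value $10^{-12}$~cm used in Ref.~\cite{PST} gives $\sigma_\parallel\approx p$, for which a Gaussian damping law is not controlled by Eq.~(\ref{error}).

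The results are collected in Table~\ref{tab}. In the three flavour entry only $\mu_{13}$ is non-zero, so that $T=\Delta m_{31}^2-2\Delta m_{21}^2$ and $\xi=|U_{e2}|^2\approx0.3$. We use the normal ordering and $\Delta m_{21}^2=7.5\times10^{-5}$~eV$^2$. In the matter entry $\cos2\theta=0.96$, and the condition $|V_0|\ge\omega_B$ corresponds to a mass density $\rho$ with $\rho\,|1-2Y_e|\gtrsim1.5\times10^5$~g/cm$^3$. Away from the narrow layer with $Y_e\approx1/2$, the inner regions of a supernova exceed this density by orders of magnitude. In the dipole entry $r_0=30$~km, which gives $r_*\approx136$~km and $\omega_{vac}r_*\approx43$.

\begin{table}[h]
\caption{\label{tab}Coherence lengths for the parameters given in the text. Except in the last row, $\sigma_\perp=0$.}
\begin{ruledtabular}
\begin{tabular}{lccc}
Case & Equation & Energy dependence & $L_{coh}$, km\\
\hline
No field, no matter & (\ref{Lcoh}) & $E^2$ & 23\\
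Two flavours, uniform field (setting of Ref.~\cite{PST}) & (\ref{cubic}) & $E^3$ & 2100\\
Three flavours, uniform field, pairs $(\pm,0)$ & (\ref{L3}) & $E^2$ & 48\\
Two flavours, field and matter, $|V_0|\ge\omega_B$ & (\ref{L2matter}) & $E^2$ & 24--33\\
Two flavours, dipole field, no matter & (\ref{dipole}) & $L_{vac}+O(E^{1/3})$ & $\le140$\\
Two flavours, uniform field, $B_\parallel=B_\perp$, $\sigma_\perp=\sigma_\parallel$ & (\ref{linear}) & $E$ & 0.24\\
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Conclusion}

We have calculated the coherence lengths of Majorana neutrino oscillations in a magnetic field for three flavours, in matter, and with arbitrary transition moments and CP phases. The Majorana condition pairs the propagation eigenstates and gives the two members of each pair the same effective mass. This explains the cubic growth of the coherence length with energy and fixes its domain of validity.

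In matter the cubic law applies to three of the fifteen interference terms, and these are suppressed in all channels involving $\nu_e$ or $\bar\nu_e$. The remaining terms generically have $L_{coh}\propto E^2$, with coefficients given by Eqs.~(\ref{main2}) and (\ref{Ma}). The cubic law is further weakened by the fall-off of the field and by the sideways separation of the packets. It should therefore not be expected as a signature in the electron flavour signal of a supernova.

The explicit damping laws assume narrow packets and uniform or adiabatic propagation, and the expressions in matter also assume $\omega_{vac}\ll g$. For broad packets and non-adiabatic level crossings we have established only the bound (\ref{bound}). Collisions and neutrino self-interactions are not included, and would be needed to predict the fluxes at the Earth.

\end{document}
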